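\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Ve}{\operatorname{Vec}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\pr}{{\rm pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ls}[1]{(\!(#1)\!)}
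\newcommand{\ps}[1]{[\![#1]\!]}

\begin{document}

\title[Vector bundles and good reduction]{An Oka--Grauert principle for affinoids with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the vector bundles of all ranks on an affinoid algebra $A$ with good reduction $\tilde A$ over a non-archimedean field of equal characteristic which is algebraically closed or discretely valued. In the first case they correspond bijectively to the vector bundles on $\tilde A$, in the second case to those on $\tilde A[u,u^{-1}]$. Over an arbitrary complete non-archimedean field, including the $p$-adic ones, we prove that affinoid algebras with good reduction satisfy the Bass--Quillen property on the full closed unit disc.
\end{abstract}

\maketitle

\section*{Introduction}

We write $\Ve_r(A)$ for the set of finitely generated projective modules of constant rank $r$ over a ring $A$, taken up to isomorphism. Let $K$ be a complete, non-trivially valued non-archimedean field with valuation ring $K^\circ$ and residue field $k$. An affinoid $K$-algebra $A$ has \emph{good reduction} if $\Spf(A^\circ)$ is a smooth formal $K^\circ$-scheme. Its reduction $\tilde A$ is then a smooth $k$-algebra. Projective modules lift uniquely from $\tilde A$ to $A^\circ$, so there is a natural map
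\[
\iota:\Ve_r(\tilde A)\cong\Ve_r(A^\circ)\to \Ve_r(A).
\]

By the Oka--Grauert principle, the vector bundles on a complex Stein space are determined by the underlying topological space. For an affinoid with good reduction one may hope that the variety $\Spec(\tilde A)$ plays the role of that space. Two classical results point in this direction. L\"utkebohmert \cite{L} showed that all vector bundles on a closed polydisc are trivial, and for line bundles $\iota$ was studied by Heinrich and van der Put \cite{HP}. In higher rank a bundle on $A$ extends to $A^\circ$ a priori only as a coherent sheaf. It is not clear that a locally free extension exists, nor that two such extensions are isomorphic. Our main result is that both statements hold.

\begin{thm}\label{thm.main}
Let $K$ be algebraically closed with ${\rm ch}(K)={\rm ch}(k)$, and let $A/K$ be an affinoid algebra with good reduction. Then
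\[
\iota:\Ve_r(\tilde A)\to\Ve_r(A)
\]
is bijective for every $r\ge 0$.
\end{thm}

Thus every classification, splitting or cancellation theorem for vector bundles on smooth affine varieties over $k$ holds for these affinoids as well.

If $K$ is discretely valued of equal characteristic, then $K\cong k\ls u$ and $A\cong\tilde A\ls u$. In this case the uniformizer contributes an additional variable.

\begin{thm}\label{thm.laurent}
For a regular noetherian ring $R$ containing a field the map
\[
\Ve_r(R[u,u^{-1}])\to\Ve_r(R\ls u)
\]
is bijective for every $r\geq 0$.
\end{thm}

We prove this for Novikov rings with an arbitrary group of real exponents (Theorem~\ref{thm.novikov}). The additional variable is not seen by $\Pic$ or by $K_0$, but it cannot be dropped.

\begin{ex}[Swan]\label{ex.swan}
There are a smooth $\mathbb C$-algebra $R$ and a projective module over $R[u,u^{-1}]$ which is not extended from $R$, see \cite{Sw}. By Theorem~\ref{thm.laurent} the map $\iota$ is not surjective for the affinoid $\mathbb C\ls u$-algebra $R\ls u$.
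\end{ex}

Both theorems rest on homotopy invariance. Kerz, Saito and Tamme \cite[Question~3]{KST} ask whether for a smooth affinoid algebra $A$ the map from $\Ve_r(A)$ to the pro-system of the sets $\Ve_r(A\langle t\rangle)$, with transition maps $t\mapsto\pi t$, is a pro-isomorphism. They prove this for $r=1$. An example of Gerritzen shows that the disc has to be shrunk in general. For good reduction we answer the question in all ranks and over all ground fields, and no shrinking is needed.

\begin{thm}\label{thm.bq}
Let $K$ be arbitrary and let $A/K$ be an affinoid algebra with good reduction. Then
\[
\Ve_r(A)\to\Ve_r(A\langle t_1,\dots,t_n\rangle)
\]
is bijective for all $n,r\ge0$.
\end{thm}

The classification has a purely algebraic consequence: vector bundles of any rank can be specialized in smooth affine families.

\begin{cor}\label{cor.sp}
Let $V$ be a valuation ring of rank one which contains a field, with fraction field $F$ and residue field $k$. Assume that $V$ is discrete or that $F$ is algebraically closed. For a smooth affine $V$-scheme $\sX$ there are maps
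\[
{\rm sp}:\Ve_r(\sX_F)\to\Ve_r(\sX_k),
\]
compatible with direct sums and tensor products, which send the generic fibre of a bundle on $\sX$ to its special fibre. In particular, bundles on $\sX$ with isomorphic generic fibres have isomorphic special fibres.
\end{cor}

We do not treat affinoids with bad reduction. In mixed characteristic we prove Theorem~\ref{thm.bq} and the local triviality statement of Proposition~\ref{prop.local}, but not the classification.

\begin{question}
Does Theorem~\ref{thm.main} hold for $K=\mathbb C_p$?
\end{question}

The analytic results of this kind that we know of concern either line bundles or stable invariants. Sigloch \cite{Si} gave a homotopy classification of line bundles on smooth rigid spaces. Homotopy invariance and representability of continuous $K$-theory are studied in \cite{DYZ,Kc}. For the ring $R\ls u$, Gabber's computation of the Picard group is in \cite{BC}. For motives, the passage from $k\ls u$ to $\G_m$ over $k$ is a theorem of Ayoub \cite{Ay}, and Theorem~\ref{thm.laurent} can be viewed as an unstable counterpart.

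Theorem~\ref{thm.bq} is proved in Sections~\ref{sec.local} and~\ref{sec.bq}. There we carry Gabber's method for Gersten resolutions \cite{CHK} and Quillen's patching \cite{Q} over from the reduction to the generic fibre. This makes the vector bundles on generic fibres accessible to the $\A^1$-homotopy theory of the residue field, through the representability theorem of Morel, Schlichting and Asok--Hoyois--Wendt \cite{AHW}. In Section~\ref{sec.laurent} we deduce Theorem~\ref{thm.laurent} by comparing polynomial and formal loop groups, an idea that also underlies Bachmann's work on affine Grassmannians \cite{Ba}. In Section~\ref{sec.ramified} we show that bundles as in Example~\ref{ex.swan} become extended on a ramified covering. This uses the rational splitting of $\SL_r$ due to Asok, Fasel and Hopkins \cite{AFH}. Theorem~\ref{thm.main} is proved in Section~\ref{sec.closed}.

\subsection*{Notations}
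We fix $\pi\in K$ with $0<|\pi|<1$ and write $\B^1=\Sp(K\langle t\rangle)$. Banach rings are non-archimedean, with submultiplicative norm, and matrices carry the maximum norm.

Let $A$ have good reduction. We give $A$ the supremum norm. This norm takes values in $|K|$, and it is multiplicative if $\tilde A$ is a domain. For $f\in A^\circ$ with image $\tilde f\in \tilde A$ we put $A_f=A\langle f^{-1}\rangle$. This algebra depends only on $\tilde f$ and has good reduction $\tilde A[\tilde f^{-1}]$.

If $k$ lifts to a subfield of $K^\circ$, then $A\cong\tilde A\,\widehat\otimes_kK$, by the uniqueness of smooth affine liftings. The map $\iota$ is then the base change along $\tilde A\to A$.

\section{Local triviality on the reduction}\label{sec.local}

We begin with three standard tools.

\begin{lem}\label{lem.cont}
Let $(B_i)$ be a filtered system of Banach rings whose transition maps do not increase norms. Let $B$ be the separated completion of $\colim B_i$ for the seminorm $\|b\|=\inf_j\|b\|_{B_j}$. Then $\colim\Ve_r(B_i)\to\Ve_r(B)$ is bijective.
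\end{lem}

\begin{proof}
Let $e\in M_n(B)$ be an idempotent of rank $r$, and put $C=\max(1,\|e\|)+1$. For large $i$ there is $e'\in M_n(B_i)$ with $\|e'\|\le C$ such that $\|e'^2-e'\|$ and the distance from $e$ to the image of $e'$ are as small as we like. Iterating $e'\mapsto 3e'^2-2e'^3$ gives an idempotent in $M_n(B_i)$ whose image is close to $e$, and hence conjugate to $e$. An idempotent of $B_i$ which vanishes in $B$ has norm $<1$ in some $B_j$, so it vanishes there. Thus our matrix has constant rank $r$ for large $i$.

Now let $e,f\in M_n(B_i)$ be idempotents whose images become isomorphic over $B$. Approximating an isomorphism and its inverse, we find an index $j$ and matrices $x\in eM_n(B_j)f$, $y\in fM_n(B_j)e$ with $\|xy-e\|<1$ and $\|yx-f\|<1$. Then $x$ is an isomorphism over $B_j$.
\end{proof}

\begin{lem}[Horrocks, Quillen]\label{lem.horrocks}
Let $B$ be a ring and let $E$ be a vector bundle on $\P^1_B$ which is trivial along the section $\infty$. Then $E$ is trivial on $\A^1_B$.
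\end{lem}

\begin{proof}
By \cite{Q} a vector bundle on $\A^1_B$ which extends to $\P^1_B$ is extended from $B$. Apply this to both standard charts and compare along the section $1$.
\end{proof}

\begin{lem}[Gabber]\label{lem.gabber}
Let $X$ be a connected smooth affine $k$-scheme of dimension $d\geq1$, let $Z\subsetneq X$ be a closed subscheme and let $z\in Z$ be a closed point. After replacing $X$ by an affine open neighborhood of $z$, there are an affine open $W\subset\A^{d-1}_k$ and an \'etale morphism $\phi:X\to\A^1_W$ such that $\phi|_Z$ is a closed immersion, $Z$ is finite over $W$, and $\phi^{-1}(\phi(Z))=Z$.
\end{lem}

This is \cite[Thm.~3.1.1]{CHK} for infinite $k$ and \cite[Thm.~1.1]{HK} for finite $k$. To make the neighborhood affine, take an affine open containing the finite fibre of $Z\to W$ through $z$ and shrink $W$.

Let $\mathfrak Y$ be a smooth formal $K^\circ$-scheme with special fibre $Y$. An \'etale $Y$-scheme $U$ lifts uniquely to an \'etale formal $\mathfrak Y$-scheme, whose generic fibre we denote by $U^{\rm rig}$. By faithfully flat descent on rigid spaces \cite[Thm.~3.1]{BG}, the vector bundles on $U^{\rm rig}$ form a stack on the \'etale site of $Y$. So do the vector bundles on $U^{\rm rig}\times\B^1$. In particular, such bundles can be glued along elementary Nisnevich squares.

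\begin{prop}\label{prop.local}
Let $A/K$ have good reduction and let $E$ be a projective module of rank $r$ over $A\langle t\rangle$. For every closed point $z\in\Spec(\tilde A)$ there is $f\in A^\circ$ with $\tilde f(z)\neq0$ such that $E$ becomes free over $A_f\langle t\rangle$. In particular, every vector bundle on $A$ is trivial Zariski locally on $\Spec(\tilde A)$.
\end{prop}

\begin{proof}
We may assume that $X=\Spec(\tilde A)$ is connected. Let $\mathcal K$ be the completed fraction field of $A$. Every non-zero element of $A$ is a scalar multiple of some $g\in A^\circ$ with $\tilde g\ne0$. Hence $\mathcal K\langle t\rangle$ is the completion of the filtered union of the algebras $A_g\langle t\rangle$. As $\mathcal K\langle t\rangle$ is a principal ideal domain, Lemma~\ref{lem.cont} shows that $E$ becomes free over some $A_g\langle t\rangle$. Put $Z=V(\tilde g)$. If $z\notin Z$ we are done.

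Otherwise shrink $X$ and choose $\phi:X\to\A^1_W$ as in Lemma~\ref{lem.gabber}. The subscheme $\phi(Z)$ is closed in $\P^1_W$ and does not meet the section $\infty$. So $X$ and $\P^1_W\setminus\phi(Z)$ form an elementary Nisnevich covering of $\P^1_W$, with fibre product $X\setminus Z$. Let $\mathfrak W$ be the open formal subscheme of the formal affine space with special fibre $W$. Lifting the coordinates of $\phi$ to $A^\circ$ gives an \'etale morphism $\Spf(A^\circ)\to\P^1_{\mathfrak W}$ which lifts $\phi$.

The bundle $E$ is trivial on $(X\setminus Z)^{\rm rig}\times\B^1$. We glue it to the trivial bundle on $(\P^1_W\setminus\phi(Z))^{\rm rig}\times\B^1$. The result is a vector bundle $E'$ on
\[
(\P^1_W)^{\rm rig}\times\B^1=(\P^1_B)^{\rm an},\qquad B=\sO(W^{\rm rig})\langle t\rangle,
\]
which is trivial along $\infty$ and which pulls back to $E$. By GAGA over the affinoid algebra $B$ \cite{Ko}, the bundle $E'$ is algebraic. It is therefore trivial on $\A^1_B$ by Lemma~\ref{lem.horrocks}. Since $X^{\rm rig}\times\B^1$ maps to $(\A^1_B)^{\rm an}$, the module $E$ is free.

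For the last assertion apply this to a module extended from $A$ and set $t=0$.
\end{proof}

We also need the algebraic version of this argument.

\begin{lem}\label{lem.local-alg}
Let $X$ be a smooth $k$-scheme and let $T$ be a split torus over $k$. Every vector bundle on $X\times T$ is trivial Zariski locally on $X$.
\end{lem}

\begin{proof}
Assume that $X$ is affine and connected. Projective modules over Laurent polynomial rings over a field are free \cite{Sw}. So the bundle is trivial on $(X\setminus Z)\times T$ for some closed $Z\subsetneq X$. Near a closed point of $Z$ we apply Lemma~\ref{lem.gabber} and glue to the trivial bundle on $(\P^1_W\setminus\phi(Z))\times T$. We conclude by Lemma~\ref{lem.horrocks} with $B=\sO(W\times T)$.
\end{proof}

\section{Homotopy invariance on the closed disc}\label{sec.bq}

In this section we prove Theorem~\ref{thm.bq}. Let $A$ have good reduction, with $\tilde A$ a domain. Let $f,g\in A^\circ$ be such that $\tilde f$ and $\tilde g$ are non-zero and generate the unit ideal. Then $f$ and $g$ generate the unit ideal of $A^\circ$. The maps $A_f\to A_{fg}$ and $A_g\to A_{fg}$ are isometric, as they are injective on reductions.

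Fix an idempotent $e\in M_n(A)$. For an $A$-algebra $C$ we put $\Lambda(C)=eM_n(C)e$. This is a ring with unit $e$, namely the endomorphism ring of the image of $e$ over $C$. The following is Cartan's lemma.

\begin{lem}\label{lem.cartan}
There is $\epsilon>0$ such that for every $x\in\Lambda(A_{fg}\langle t\rangle)$ with $\|x\|<\epsilon$ we have
\[
e+x\in\Lambda(A_f\langle t\rangle)^\times\cdot\Lambda(A_g\langle t\rangle)^\times .
\]
\end{lem}

\begin{proof}
By Tate's acyclicity theorem and the open mapping theorem there is $c\geq1$ with the following property. Every $x$ can be written as $x_1+x_2$ with $x_1\in\Lambda(A_f\langle t\rangle)$, $x_2\in\Lambda(A_g\langle t\rangle)$ and $\|x_i\|\le c\|x\|$. If $\|x\|<\epsilon=c^{-2}$, then the elements $e-x_i$ are units and
\[
(e-x_1)(e+x)(e-x_2)=e+x',\qquad\|x'\|\le c^2\|x\|^2 .
\]
Repeat this with $x'$ and pass to the limit.
\end{proof}

In the next lemma there is no bound on the size of $\sigma$.

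\begin{lem}\label{lem.split}
Every $\sigma\in\Lambda(A_{fg}\langle t\rangle)^\times$ with $\sigma(0)=e$ lies in $\Lambda(A_f\langle t\rangle)^\times\cdot\Lambda(A_g\langle t\rangle)^\times$.
\end{lem}

\begin{proof}
Put $M=\max(1,\|\sigma\|,\|\sigma^{-1}\|)^2$ and choose $\delta>0$ with $\delta M<\min(1,\epsilon)$. Consider the unit
\[
H(s,s')=\sigma(s+s')\,\sigma(s)^{-1}\in\Lambda(A_{fg}\langle s,s'\rangle).
\]
It is congruent to $e$ modulo $s'$. The rings $A_f[g^{-1}]$ and $A_g[f^{-1}]$ are dense in $A_{fg}$. So we can find polynomials
\[
H_\pm\in e+s'\Lambda(A_f[g^{-1}][s,s']),\qquad S_\pm\in e+s\Lambda(A_g[f^{-1}][s])
\]
with $\|H_\pm-H^{\pm1}\|\le\delta$ and $\|S_\pm-\sigma(s)^{\pm1}\|\le\delta$.

Choose $N$ at least as large as the exponents of $g$ and $f$ in the denominators of these four polynomials. Write $1=a+b$ with $a\in f^NA^\circ$ and $b\in g^NA^\circ$. Then
\[
\sigma=\tau_1\tau_2,\qquad \tau_1=H(at,bt),\quad\tau_2=\sigma(at),
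\]
and $\|\tau_i^{\pm1}\|\le M$. The substitution $s=at$, $s'=bt$ does not increase norms, and it clears the denominators. We obtain
\[
\alpha_\pm=H_\pm(at,bt)\in\Lambda(A_f[t]),\qquad\beta_\pm=S_\pm(at)\in\Lambda(A_g[t])
\]
with $\|\alpha_\pm-\tau_1^{\pm1}\|\le\delta$ and $\|\beta_\pm-\tau_2^{\pm1}\|\le\delta$.

The products $\alpha_+\alpha_-$ and $\alpha_-\alpha_+$ differ from $e$ by elements of norm at most $\delta M<1$. This holds over $A_{fg}$, and hence over $A_f$, since $A_f\to A_{fg}$ is isometric. So $\alpha_+$ is a unit of $\Lambda(A_f\langle t\rangle)$, and $\|\alpha_+^{-1}\|\le M$. In the same way $\beta_+$ is a unit of $\Lambda(A_g\langle t\rangle)$ with $\|\beta_+^{-1}\|\le M$. Consequently
\[
\alpha_+^{-1}\sigma\beta_+^{-1}=(\alpha_+^{-1}\tau_1)(\tau_2\beta_+^{-1})=e+x,\qquad\|x\|\le\delta M<\epsilon,
\]
and Lemma~\ref{lem.cartan} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bq}]
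Since $A\langle t\rangle$ has good reduction, we may assume that $n=1$. We may also assume that $\tilde A$ is a domain. Injectivity follows by setting $t=0$.

Let $E$ be a projective $A\langle t\rangle$-module of rank $r$ and put $E_0=E/tE$. Let $I\subset\tilde A$ be the set of those $\tilde f$ for which $E$ and $E_0\otimes_AA\langle t\rangle$ become isomorphic over $A_f\langle t\rangle$. By Proposition~\ref{prop.local} the set $I$ is not contained in any maximal ideal. So it suffices to show that $I$ is an ideal.

Clearly $I$ is stable under multiplication by $\tilde A$. Let $\tilde f,\tilde g\in I$. To prove that $\tilde f+\tilde g\in I$ we may assume that $\tilde f$, $\tilde g$ and $\tilde f+\tilde g$ are non-zero. After replacing $A$ by $A_{f+g}$, we are in the situation of the two lemmas, with $E_0$ the image of $e$. Choose isomorphisms $\theta_f$ and $\theta_g$ from $E$ to the extension of $E_0$ over $A_f\langle t\rangle$ and $A_g\langle t\rangle$. After composing them with automorphisms of $E_0$ over $A_f$ and $A_g$, both are the identity modulo $t$. By Lemma~\ref{lem.split} we have $\theta_f\theta_g^{-1}=\alpha\beta$, with $\alpha$ invertible over $A_f\langle t\rangle$ and $\beta$ invertible over $A_g\langle t\rangle$. Then $\alpha^{-1}\theta_f$ and $\beta\theta_g$ glue to an isomorphism over $A\langle t\rangle$.
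\end{proof}

\section{Laurent series and Laurent polynomials}\label{sec.laurent}

Let $\Gamma\subset\mathbb R$ be a non-zero subgroup and put $\Gamma_+=\Gamma\cap\mathbb R_{\ge0}$. For a ring $B$, the Novikov ring $B\ls\Gamma$ consists of the series $\sum_{\gamma\in\Gamma}b_\gamma u^\gamma$ which have only finitely many non-zero terms below any given real bound. It is the completion of the group ring $B[\Gamma]$ for the norm $\exp(-\min\{\gamma\ |\ b_\gamma\ne0\})$. Its unit ball $B\ps{\Gamma_+}$ is the $u^\gamma$-adic completion of $B[\Gamma_+]$ for any $\gamma>0$ in $\Gamma$. If $B$ is smooth over a field $k$, then $B\ls\Gamma$ is an affinoid algebra with good reduction $B$ over the field $k\ls\Gamma$.

Theorem~\ref{thm.laurent} is the case $\Gamma=\Z$ of the following result.

\begin{thm}\label{thm.novikov}
For a regular noetherian ring $R$ containing a field the map $\Ve_r(R[\Gamma])\to\Ve_r(R\ls\Gamma)$ is bijective.
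\end{thm}

By Popescu's theorem \cite{P}, $R$ is a filtered colimit of smooth algebras $R_i$ over its prime field. The ring $R\ls\Gamma$ is the separated completion of the colimit of the rings $R_i\ls{\Gamma'}$, where $\Gamma'$ runs through the non-zero finitely generated subgroups of $\Gamma$. So by Lemma~\ref{lem.cont} we may assume, for the rest of this section, that $R$ is smooth over a field $k$ and that $\Gamma\cong\Z^m$.

By Perron's algorithm, every finite subset of $\Gamma_+$ lies in the monoid generated by a basis of $\Gamma$ contained in $\Gamma_+$. Thus $B[\Gamma_+]$ is a filtered union of polynomial rings over $B$, naturally in $B$. We abbreviate $\GL_r$ to $G$. For $\Gamma=\Z$ the following factorization is well known.

\begin{lem}\label{lem.factor}
For a smooth $k$-algebra $B$ the natural map
\[
G(B\ps{\Gamma_+})/G(B[\Gamma_+])\to G(B\ls\Gamma)/G(B[\Gamma])
\]
is bijective.
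\end{lem}

\begin{proof}
The map is injective because $B\ps{\Gamma_+}\cap B[\Gamma]=B[\Gamma_+]$.

Let $g\in G(B\ls\Gamma)$. Beauville--Laszlo gluing \cite{BL}, which requires no noetherian hypothesis, gives a projective $B[\Gamma_+]$-module $P$ together with trivializations $a$ over $B[\Gamma]$ and $b$ over $B\ps{\Gamma_+}$ such that $g=ba^{-1}$. The module $P$ descends to a polynomial ring over $B$. By Lindel's theorem \cite{Li} it is therefore extended from a $B$-module $P_0$. Base change of $a$ along the augmentation $B[\Gamma]\to B$ shows that $P_0$ is free. If $c$ is a trivialization of $P$, then $g=(bc^{-1})(ca^{-1})$ lies in $G(B\ps{\Gamma_+})\cdot G(B[\Gamma])$.
\end{proof}

Let $B_\bullet=B\otimes_k\sO(\Delta^\bullet_k)$ be the simplicial ring of polynomial functions on the algebraic simplices.

\begin{prop}\label{prop.loops}
For a smooth $k$-algebra $B$ the map of simplicial groups $G(B_\bullet[\Gamma])\to G(B_\bullet\ls\Gamma)$ is a weak equivalence.
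\end{prop}

\begin{proof}
An inclusion of simplicial groups is a weak equivalence if and only if the simplicial set of cosets is contractible. By Lemma~\ref{lem.factor} it therefore suffices to treat the inclusion $G(B_\bullet[\Gamma_+])\to G(B_\bullet\ps{\Gamma_+})$. Both groups map to $G(B_\bullet)$ by taking the constant term, and both maps are split surjective. We show that their kernels are contractible.

Let $N$ be a functor from smooth $k$-algebras to pointed sets. Suppose that there is a natural map $h:N(B)\to N(B[s])$ which specializes to the identity at $s=1$ and to the base point at $s=0$. Then $N(B_\bullet)$ is contractible, since an $\A^1$-homotopy induces a simplicial homotopy \cite[Sec.~2.3]{MV}.

For the kernel of $G(B\ps{\Gamma_+})\to G(B)$ take $h(g)=1+s(g-1)$. This matrix is invertible over $B[s]\ps{\Gamma_+}$, as $\|g-1\|<1$. For the kernel of $G(B[x_1,\dots,x_m])\to G(B)$ take $h(g)=g(sx_1,\dots,sx_m)$. The kernel of $G(B[\Gamma_+])\to G(B)$ is a filtered union of kernels of the latter kind.
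\end{proof}

To pass from automorphisms of the trivial bundle to all bundles we use the following result \cite[Thm.~5.1.3]{AHW}.

\begin{thm}[Asok--Hoyois--Wendt]\label{thm.ahw}
Let $F$ be a simplicial presheaf on smooth $k$-schemes which satisfies affine Nisnevich excision. Assume that $\pi_0F(U)\to\pi_0F(U\times\A^1)$ is bijective for all smooth affine $U$. Then $\pi_0F(U)\to[U,F]_{\A^1}$ is bijective for all smooth affine $U$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm.novikov}]
Put $K=k\ls\Gamma$ and $T=\Spec(k[\Gamma])$. For a smooth $k$-scheme $U$, let $U^{\rm rig}$ be the generic fibre of the formal completion of $U\otimes_kK^\circ$. Let $\sV(U)$ and $\hat\sV(U)$ be the groupoids of rank $r$ vector bundles on $U\times T$ and on $U^{\rm rig}$. For $U=\Spec(B)$ these are the groupoids of projective modules of rank $r$ over $B[\Gamma]$ and over $B\ls\Gamma$. Base change defines a morphism $\sV\to\hat\sV$, which we regard as a morphism of simplicial presheaves by rectifying and taking nerves.

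Both $\sV$ and $\hat\sV$ are \'etale stacks, so they satisfy Nisnevich excision. The presheaf $\pi_0\sV$ is $\A^1$-invariant on affine schemes by Lindel's theorem. The same holds for $\pi_0\hat\sV$ by Theorem~\ref{thm.bq}, because $B[t]\ls\Gamma=B\ls\Gamma\langle t\rangle$. In view of Theorem~\ref{thm.ahw}, it remains to show that $\sV\to\hat\sV$ is an $\A^1$-weak equivalence.

Let $\mathcal G$ and $\hat{\mathcal G}$ be the sheaves of automorphisms of the trivial objects of $\sV$ and $\hat\sV$. By Lemma~\ref{lem.local-alg} and Proposition~\ref{prop.local}, all objects of these stacks are Zariski locally trivial. So the maps $B\mathcal G\to\sV$ and $B\hat{\mathcal G}\to\hat\sV$ from the classifying spaces are local weak equivalences. By Proposition~\ref{prop.loops} the map
\[
{\rm Sing}^{\A^1}B\mathcal G\to{\rm Sing}^{\A^1}B\hat{\mathcal G}
\]
is a weak equivalence on every smooth affine scheme, and hence a local weak equivalence. Since $F\to{\rm Sing}^{\A^1}F$ is an $\A^1$-weak equivalence for every $F$, this proves the theorem.
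\end{proof}

\section{Ramified coverings of the torus}\label{sec.ramified}

In this section $k$ is algebraically closed. For a $k$-scheme $X$ we write $\pr:X\times\G_m\to X$ for the projection, and $[n]$ for the endomorphism $(x,u)\mapsto(x,u^n)$ of $X\times\G_m$.

\begin{prop}\label{prop.ramified}
Let $X$ be a smooth affine $k$-scheme and let $P$ be a vector bundle of rank $r$ on $X\times\G_m$. Then there is $n\geq1$ such that $[n]^*P$ is pulled back from $X$.
\end{prop}

The case $r\le1$ is clear, so let $r\ge2$. We use Morel's theory \cite{Mo}, and all cohomology is Nisnevich cohomology. For a strictly $\A^1$-invariant sheaf $M$, the contraction $M_{-1}$ is defined by the decomposition $M(U\times\G_m)=M(U)\oplus M_{-1}(U)$ given by the section $1$. It is again strictly $\A^1$-invariant, and $M_{-j}$ denotes the $j$-fold contraction. We recall three facts.
\begin{itemize}
\item[(a)] Let $x$ be a point of codimension $c$ of a smooth $k$-scheme. Then the local cohomology $H^j_x(M)$ vanishes for $j\ne c$, and it is isomorphic to $M_{-c}(k(x))$ for $j=c$, see \cite[Ch.~5]{Mo}. Moreover $R^j\pr_*M=0$ for $j>0$, by $\A^1$-invariance and purity for the zero section of $\A^1$.
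\item[(b)] The map $[n]$ acts on $M_{-1}$ as multiplication by $n$. Indeed, by \cite[Cor.~6.43]{Mo} the pointed $\A^1$-homotopy classes of self-maps of $S^2\wedge\G_m$ form the ring ${\rm GW}(k)=\Z$. The $n$-th power map represents $n_\epsilon=n$ by \cite[Lem.~3.14]{Mo}.
\item[(c)] The sheaves $\pi^{\A^1}_i(B\GL_r)=\pi^{\A^1}_{i-1}(\SL_r)$ are strictly $\A^1$-invariant for $i\ge2$, and the stabilization map
\[
\pi_i^{\A^1}(B\GL_r)\to\pi_i^{\A^1}(B\GL)=\mathbf K_i
\]
to the sheaf of Quillen $K$-groups has torsion kernel. The second assertion follows from a theorem of Asok, Fasel and Hopkins \cite[Sec.~5.2]{AFH}: if $-1$ is a sum of squares in $k$, then the maps $\A^j\setminus0\to\SL_j$ given by Suslin matrices induce a rational $\A^1$-equivalence $\prod_{j=2}^r(\A^j\setminus0)\to\SL_r$. These equivalences are compatible with increasing $r$, so stabilization is rationally split injective.
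\end{itemize}

The sheaf $\pi_1^{\A^1}(B\GL_r)=\G_m$ acts on the higher homotopy sheaves. Hence they, and their contractions, can be twisted by a line bundle $L$.

\begin{lem}\label{lem.torsion}
Let $i\geq2$, let $M=\pi_i^{\A^1}(B\GL_r)$, and let $L$ be a line bundle on a smooth $k$-scheme $X$. Then
\[
H^i(X\times\G_m,M(\pr^*L))=H^i(X,M(L))\oplus H^i(X,M_{-1}(L)),
\]
where the first summand is the image of $\pr^*$. The second summand is a torsion group on which $[n]^*$ acts as multiplication by $n$.
\end{lem}

\begin{proof}
The twisted sheaves are Zariski locally on $X$ isomorphic to the untwisted ones. So (a) gives $R\pr_*M(\pr^*L)=M(L)\oplus M_{-1}(L)$, and (b) gives the action of $[n]$.

By (a) and the coniveau spectral sequence, $H^i(X,M_{-1}(L))$ is a subquotient of
\[
\bigoplus_{x\in X^{(i)}}M_{-i-1}(k(x)).
\]
The fundamental theorem of $K$-theory gives $(\mathbf K_i)_{-i}=\Z$, and hence $(\mathbf K_i)_{-i-1}=0$. So the subgroup $M_{-i-1}(U)\subset M(U\times\G_m^{i+1})$ lies in the kernel of $M\to\mathbf K_i$. It is torsion by (c).
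\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.ramified}]
Put $Y=X\times\G_m$. We have $\Ve_r(Y)=[Y,B\GL_r]_{\A^1}$ by \cite{Mo,AHW}. Let $\mathcal B$ be an $\A^1$-fibrant model of $B\GL_r$, with Postnikov tower $(\mathcal B^{(i)})$. Let $f:Y\to\mathcal B$ classify $P$, and let $g$ be the restriction of $f$ to $X\times1$. We denote their projections to $\mathcal B^{(i)}$ by $f_i$ and $g_i$.

The map $[Y,\mathcal B]\to[Y,\mathcal B^{(i)}]$ is bijective for $i>\dim Y$. So it suffices to show that for each $i\ge 1$ there is $n$ such that $f_i\circ[n]$ is homotopic to $g_i\circ\pr$. For $i=1$ this holds with $n=1$, since $\mathcal B^{(1)}=B\G_m$ and $\Pic(Y)=\Pic(X)$.

Let $i\geq2$. By induction, after replacing $f$ by some $f\circ[n]$, which does not change $g$, we may choose a homotopy from $f_{i-1}$ to $g_{i-1}\circ\pr$. Then $f_i$ defines a lift of $g_{i-1}\circ\pr$ to $\mathcal B^{(i)}$. Put $M=\pi_i^{\A^1}(B\GL_r)$ and $L=\det P|_{X\times1}$. The homotopy classes of such lifts form a torsor under $H^i(Y,M(\pr^*L))$, functorially for morphisms over $X$, see \cite[App.~B]{Mo}. We trivialize this torsor by the lift $g_i\circ\pr$.

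In the decomposition of Lemma~\ref{lem.torsion}, let $f_i$ correspond to $(a,b)$. Choose $n\geq1$ with $nb=0$. Then $f_i\circ[n]$ corresponds to $(a,0)$, so it is homotopic to a map which factors through $\pr$. Restriction to $X\times1$ shows that this map is homotopic to $g_i\circ\pr$.
\end{proof}

\section{Algebraically closed fields}\label{sec.closed}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
A maximal subfield of $K^\circ$ is algebraically closed, and the residue field is algebraic over it. So we may regard $k$ as a subfield of $K^\circ$. Put $R=\tilde A$. For a complete, non-trivially valued field $L$ with $k\subset L\subset K$ put $A_L=R\,\widehat\otimes_kL$. Thus $A=A_K$. We consider the following condition on $L$:
\begin{itemize}
\item[$(*)$] The image of $\Ve_r(A_L)\to\Ve_r(A)$ is contained in the image of $\iota$, and $\Ve_r(R)\to\Ve_r(A_L)$ is injective.
\end{itemize}
We have to show that $K$ satisfies $(*)$. By Lemma~\ref{lem.cont}, condition $(*)$ passes to completions of directed unions.

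\smallskip

\emph{Step 1. If $L\cong k\ls\Gamma$ as a valued field over $k$, with $\Gamma$ finitely generated, then $L$ satisfies $(*)$.}
By Theorem~\ref{thm.novikov} we have $\Ve_r(A_L)=\Ve_r(R[\Gamma])$. The map from $\Ve_r(R)$ is injective, because the augmentation $R[\Gamma]\to R$ provides a retraction. Let $P$ be a projective $R[\Gamma]$-module of rank $r$. Apply Proposition~\ref{prop.ramified} to one coordinate of the torus $\Spec(k[\Gamma])$ after the other. We find $n$ such that $P\otimes_{R[\Gamma]}R[\frac1n\Gamma]$ is extended from $R$. As $K$ is algebraically closed, the map $R[\Gamma]\to A$ extends to $R[\frac1n\Gamma]$. So the class of $P\otimes_{R[\Gamma]}A$ lies in the image of $\iota$.

\smallskip

\emph{Step 2. There is a complete algebraically closed subfield $L_0\subset K$ which satisfies $(*)$ and has the same value group as $K$.}
Choose elements $u_\alpha\in K^\times$ whose absolute values form a $\Q$-basis of $|K^\times|$. Let $L_0$ be the completed algebraic closure of $k(u_\alpha)_\alpha$ in $K$. It is the completion of the directed union of the fields $\hat F$, where $F$ is a finite extension of some $k(u_{\alpha_1},\dots,u_{\alpha_m})$ with $m\geq 1$.

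Such a field $F$ has residue field $k$ and transcendence degree $m$, and its value group $\Gamma$ is free of rank $m$. Choose $v_1,\dots,v_m\in F$ whose values form a basis of $\Gamma$. Then $F/k(v_1,\dots,v_m)$ is finite and immediate. The field $k(v_1,\dots,v_m)$ is defectless by the generalized stability theorem \cite[Thm.~1.1]{Ku}. Hence the two fields have the same henselization, and therefore the same completion. So $\hat F\cong k\ls\Gamma$, and Step~1 applies.

\smallskip

\emph{Step 3. The field $K$ satisfies $(*)$.}
By Zorn's lemma there is a maximal complete algebraically closed field $L$ with $L_0\subset L\subset K$ which satisfies $(*)$. Suppose that there is an element $x\in K\setminus L$. Let $F\subset K$ be a finite extension of $L(x)$.

The extension $F/L$ is immediate. So $\hat F$ is the completed residue field of a point of type 4 on the Berkovich curve over $L$ with function field $F$. Such a point has a fundamental system of neighborhoods $D_j$ which are isomorphic to the closed unit disc over $L$, see \cite[Sec.~3.6]{Be}. The field $\hat F$ is the separated completion of $\colim\sO(D_j)$, in the sense of Lemma~\ref{lem.cont}. It follows that $A_{\hat F}$ is the separated completion of the colimit of the algebras
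\[
R\,\widehat\otimes_k\sO(D_j)\cong A_L\langle t\rangle .
\]
By Theorem~\ref{thm.bq} and Lemma~\ref{lem.cont}, the map $\Ve_r(A_L)\to\Ve_r(A_{\hat F})$ is bijective. So $\hat F$ satisfies $(*)$. Letting $F$ vary, we see that the completed algebraic closure of $L(x)$ satisfies $(*)$. This contradicts the maximality of $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.sp}]
Let $K$ be the completion of $F$, and let $A$ be the affinoid algebra obtained from $\sO(\sX)$ by completing $\pi$-adically and inverting $\pi$. It has good reduction $\tilde A=\sO(\sX_k)$, and there is a ring homomorphism $\sO(\sX_F)\to A$. If $F$ is algebraically closed, we define ${\rm sp}$ as the composite
\[
\Ve_r(\sX_F)\to\Ve_r(A)\xrightarrow{\ \iota^{-1}\ }\Ve_r(\tilde A).
\]
If $V$ is discrete, we choose an isomorphism $A^\circ\cong\tilde A\ps u$ which lifts the identity of $\tilde A$. Using Theorem~\ref{thm.laurent} we define ${\rm sp}$ as the composite
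\[
\Ve_r(\sX_F)\to\Ve_r(A)\cong\Ve_r(\tilde A[u,u^{-1}])\xrightarrow{\ u\mapsto1\ }\Ve_r(\tilde A).
\]
Every map involved is a base change or the inverse of one, so ${\rm sp}$ respects direct sums and tensor products. If $E$ is a bundle on $\sX$, then its pullback to $A$ is $\iota(E|_{\sX_k})$. In both cases this gives ${\rm sp}(E|_{\sX_F})=E|_{\sX_k}$.
\end{proof}

\end{document}
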